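\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dm}{\,\mathrm{d}\mathfrak{m}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\Leb}{\mathscr{L}^n}
\DeclareMathOperator{\dii}{div}

\begin{document}

\title[Volumes of annuli and functional inequalities]{Volumes of Annuli and the Failure of Functional Inequalities on Finsler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berwald's metric makes the unit ball a flat Finsler Cartan--Hadamard manifold. Li and Zhao proved that this manifold embeds isometrically in no Minkowski space, that its Sobolev spaces are not linear, and that it supports neither the Hardy inequality nor the uncertainty principle. We give a short proof of their theorem. The inequalities fail because the space is forward complete and has finite volume. More generally, one cut-off function disproves the Caffarelli--Kohn--Nirenberg inequality with parameter $s$ whenever the annuli $\{R\le r<2R\}$ have volume $O(R^{1-s})$. This criterion also yields the failure results of Li and Zhao up to the threshold $s=2$, on Funk metric spaces, and under a lower bound on the $S$-curvature, where it adds the endpoint exponent.
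\end{abstract}
\maketitle

\section{Introduction}

In 1929, L. Berwald \cite{Be} exhibited a Finsler metric with straight geodesics and zero flag curvature on the Euclidean unit ball $\Bn\subset\mathbb{R}^n$, $n\ge2$, namely
\begin{equation}\label{berwald}
\B(x,y)=\frac{\big(\sqrt{(1-|x|^2)|y|^2+\langle x,y\rangle^2}+\langle x,y\rangle\big)^2}{(1-|x|^2)^2\sqrt{(1-|x|^2)|y|^2+\langle x,y\rangle^2}} .
\end{equation}
Together with the Funk metrics, it has become a test case for how much of Riemannian analysis survives when the metric is not symmetric.

The inequalities usually tested belong to one family. Let $(M,F,\m)$ be an $n$-dimensional forward complete Finsler manifold with a smooth positive measure. Fix $o\in M$, put $r:=d_F(o,\cdot)$, and let $F^*$ be the co-metric, so that $F^*(\dd f)=F(\nabla f)$. For
\begin{equation}\label{range}
1<p<n,\qquad m>1,\qquad s\ge 1-p,
\end{equation}
write $p'=p/(p-1)$ and set
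\begin{equation}\label{quotient}
\mathscr{C}(f):=\frac{\big(\int_M F^{*p}(\dd f)\dm\big)^{1/p}\big(\int_M|f|^{p'(m-1)}r^{p's}\dm\big)^{1/p'}}{\int_M|f|^m r^{s-1}\dm},
\qquad
\Lambda(p,m,s):=\inf_{f\in C_0^\infty(M)\setminus\{0\}}\mathscr{C}(f).
\end{equation}
The statement $\Lambda(p,m,s)>0$ is
\begin{itemize}
\item the \emph{$L^p$-Hardy inequality} if $m=p$ and $s=1-p$, since then $p's=s-1=-p$ and $\mathscr{C}^p$ is the Hardy quotient;
\item the \emph{generalized uncertainty principle} if $m=p$ and $1-p<s\le1$;
\item the \emph{generalized Caffarelli--Kohn--Nirenberg (CKN) inequality} if $1<p<m$ and $p(n+s-1)>m(n-p)>0$. These conditions give $n+s-1>n-p>0$, so they imply \eqref{range}.
\end{itemize}

All three hold on Riemannian Cartan--Hadamard manifolds; see Krist\'aly \cite{K18} and Kaj\'ant\'o--Krist\'aly--Peter--Zhao \cite{KKPZ}. Funk metric spaces behave differently. Farkas--Krist\'aly--Varga \cite{FKV} and Krist\'aly--Rudas \cite{KR} found that the Sobolev space over the Funk ball is not linear, and Krist\'aly--Li--Zhao \cite{KLZ} showed that inequalities of the above type fail when the $S$-curvature has a sufficiently large positive lower bound. Berwald's metric has no such bound. Nevertheless, Li--Zhao \cite{LZ} proved the following result, in which $\Leb$ is the Lebesgue measure and $r=d_{\B}(\mathbf 0,\cdot)$.

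\begin{theorem}[{\cite[Theorem 1.1]{LZ}}]\label{main}
The space $(\Bn,\B)$ is a flat Cartan--Hadamard manifold. Moreover:
\begin{enumerate}[\rm (i)]
\item it cannot be isometrically embedded in a Minkowski space;
\item for every $p\in(1,\infty)$, the Sobolev space $W^{1,p}_0(\Bn,\B,\Leb)$ is not a vector space;
\item for every $p\in(1,n)$,
\[
\inf_{f\in C_0^\infty(\Bn)\setminus\{0\}}\frac{\int_{\Bn}\B^p(\nabla f)\,\dd x}{\int_{\Bn}|f|^pr^{-p}\,\dd x}=0;
\]
\item whenever $1-p<s\le 1<p<n$,
\[
\inf_{f\in C_0^\infty(\Bn)\setminus\{0\}}\frac{\big(\int_{\Bn}\B^p(\nabla f)\,\dd x\big)^{1/p}\big(\int_{\Bn}|f|^pr^{p's}\,\dd x\big)^{1/p'}}{\int_{\Bn}|f|^pr^{s-1}\,\dd x}=0.
\]
\end{enumerate}
\end{theorem}

The proof in \cite{LZ} reaches the co-metric through a quartic equation, obtained by elimination in an appendix. It then estimates the integrals of exponential test functions in several parameter ranges, and finally truncates these functions. Li--Xu \cite{LX} have since extended the failure of the inequalities to all projectively flat manifolds of zero flag curvature that are forward but not backward complete. Their framework uses the classification of such manifolds and the equality case of a volume comparison theorem; for (i) and (ii) they refer to \cite{LZ}. One may therefore ask:
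\begin{quote}
\textit{How much of the geometry of $\B$ does Theorem \ref{main} really use?}
\end{quote}

It uses very little. Parts (i) and (ii) involve only the radial direction, where one algebraic identity gives both $\B$ and $\B^*$. Parts (iii) and (iv) hold on \emph{every} forward complete Finsler manifold of finite volume. Indeed, with no curvature assumption and for all parameters \eqref{range}, we prove in Lemma \ref{key} that
\begin{equation}\label{criterion}
\m\big(\{R\le r<2R\}\big)=O(R^{1-s})\ \text{ as }R\to\infty
\qquad\Longrightarrow\qquad \Lambda(p,m,s)=0.
\end{equation}
The proof inserts one cut-off function into \eqref{quotient} and bounds the three integrands pointwise. No integral has to be evaluated.

The other three theorems in the introduction of \cite{LZ} now need little extra work, since each failure statement reduces to a bound on the volume of an annulus. We prove them in slightly stronger forms.

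\begin{theorem}[{cf.\ \cite[Theorem 1.2]{LZ} and \cite{LX}}]\label{threshold}
Consider $(\Bn,\B,\Leb)$ with $o=\mathbf 0$, and assume \eqref{range}.
\begin{enumerate}[\rm (i)]
\item If $s\le2$, then $\Lambda(p,m,s)=0$.
\item If $s>2$, then $\mathscr{C}(f)>(s-2)/m$ for every $f\in C_0^\infty(\Bn)\setminus\{0\}$.
\end{enumerate}
\end{theorem}

The constant in \cite{LZ} is $(s-2)/(4m)$. The value $(s-2)/m$ is due to Li--Xu \cite{LX}, who also prove that it is sharp for $m\ge p$. We include part (ii), which is the integration by parts of \cite{LZ,LX}, only for completeness.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{LZ}}]\label{funk}
On a Funk metric space $(\Omega,\mathsf F,\Leb)$ with $o=\mathbf 0$, one has $\Lambda(p,m,s)=0$ for all parameters \eqref{range}.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem 1.4]{LZ}}]\label{general}
Let $(M,F,\m)$ be forward complete with $\mathbf{Ric}\ge-(n-1)k^2$, where $k\ge0$, and assume \eqref{range}.
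\begin{enumerate}[\rm (i)]
\item Suppose that, for some constants $C$ and $R_0$,
\begin{equation}\label{Sbound}
\mathbf S(\nabla r)\ge(n-1)k+\frac{C}{1+r}
\end{equation}
wherever $r$ is smooth and $r\ge R_0$. Put $\kappa:=C$ if $k>0$, and $\kappa:=C-n+1$ if $k=0$. Then $\Lambda(p,m,s)=0$ for $s\le\kappa$. In particular, if $\kappa\ge1$, then neither the $L^p$-Hardy inequality nor the generalized uncertainty principle holds.
\item If $\inf_{TM\setminus\{0\}}\mathbf S/F>(n-1)k$, then $\Lambda(p,m,s)=0$ for every $s\ge 1-p$.
\end{enumerate}
\end{theorem}

In \cite{LZ} it is assumed that $C>1$ if $k>0$ and $C\ge n$ if $k=0$, so that $\kappa\ge1$, and the CKN inequality is disproved for $s<\kappa$. Thus Theorem \ref{general} contains that result and adds the endpoint $s=\kappa$.

The idea behind \eqref{criterion} is classical. For $s=1-p$ the hypothesis is volume growth of order $R^p$, the familiar sufficient condition for $p$-parabolicity; see Cheng--Yau \cite{CY} and Coulhon--Holopainen--Saloff-Coste \cite{CHS}, and D'Ambrosio--Dipierro \cite{DD} for the link with Hardy inequalities. Lansade \cite[Proposition 5.2]{La} uses radial test functions to derive reverse doubling from a Hardy inequality. On the Finsler side, we take the negative sign of the test function from \cite{HKZ,KLZ,LZ}. Krist\'aly \cite{K26} observes that finite volume makes the Sobolev quotients of the Funk ball vanish on a function class containing the constants. What we add is that, for the measure $r^{s-1}\m$, the classical cut-off treats the whole family \eqref{quotient} at once, critical exponents included.

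Section \ref{prelim} fixes notation and proves \eqref{criterion}. Theorems \ref{main} and \ref{threshold} are proved in Section \ref{secB}, Theorem \ref{funk} in Section \ref{secF}, and Theorem \ref{general} in Section \ref{secS}. Beyond textbook facts we quote two results, both of which are also quoted in \cite{LZ}: Berwald's theorem that \eqref{berwald} is a flat Finsler metric and, for Theorem \ref{general} only, the Finsler version of Bishop's inequality.

\section{Preliminaries}\label{prelim}

\subsection{Notions from Finsler geometry}
We follow Bao--Chern--Shen \cite{BCS} and Shen \cite{ShL}. The co-metric of $F$ is
\[
F^*(x,\xi):=\sup_{y\ne0}\frac{\xi(y)}{F(x,y)}.
\]
Both $F$ and $F^*$ are positively homogeneous, but they need not be even. For $r=d_F(o,\cdot)$ we write
\[
B_R:=\{r<R\},\qquad A_R:=B_{2R}\setminus B_R .
\]
In a chart, $d_F$ is locally comparable to the Euclidean distance \cite[Section 6.2]{BCS}. Hence $r$ is locally Lipschitz, and $r^b$ is locally integrable for $b>-n$. Moreover, $F^*(\dd r)=1$ almost everywhere. By the Hopf--Rinow theorem \cite[Theorem 6.6.1]{BCS}, $(M,F)$ is forward complete if and only if all the sets $\{r\le R\}$ are compact. If in addition $M$ is simply connected and the flag curvature is nonpositive, it is called a Cartan--Hadamard manifold.

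\subsection{Sobolev spaces and a cut-off lemma}
For a function $u$ with weak differential $\dd u$, put
\[
\|u\|_{1,p}:=\|u\|_{L^p(\m)}+\|F^*(\dd u)\|_{L^p(\m)}.
\]
As in \cite{LZ}, $u$ belongs to $W^{1,p}_0(M,F,\m)$ if $\|u-u_j\|_{1,p}\to0$ for some $u_j\in C_0^\infty(M)$. The order of the difference matters, because $F^*$ is not even.

\begin{lemma}\label{key}
Let $(M,F,\m)$ be forward complete and assume \eqref{range}. If $\m(A_R)=O(R^{1-s})$ as $R\to\infty$, then $\Lambda(p,m,s)=0$.
\end{lemma}

\begin{proof}
The weights $r^{s-1}$ and $r^{p's}$ are locally integrable, because both exponents are at least $-p>-n$. Put $\mu:=r^{s-1}\m$. By hypothesis $\mu(A_R)$ stays bounded as $R\to\infty$, and therefore
\[
\delta_R:=\frac{\mu(A_R)}{\mu(B_R)}\longrightarrow0 .
\]
Indeed, the numerator tends to $0$ if $\mu(M)<\infty$, and the denominator tends to $\infty$ otherwise.

Let $f_R$ equal $-1$ on $B_R$, $\frac rR-2$ on $A_R$, and $0$ elsewhere. It is locally Lipschitz and has compact support. Almost everywhere, $F^*(\dd f_R)=1/R\le 2/r$ on $A_R$ and $\dd f_R=0$ off $A_R$. Put $a:=s+p-1\ge0$, so that $r^{-p}\m=r^{-a}\mu$ and $r^{p's}\m=r^{ap'/p}\mu$. Then
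\begin{align*}
\int_M F^{*p}(\dd f_R)\dm&\le 2^p\int_{A_R}r^{-a}\,\dd\mu\le 2^pR^{-a}\mu(A_R),\\
\int_M|f_R|^{p'(m-1)}r^{p's}\dm&\le\int_{B_{2R}}r^{ap'/p}\,\dd\mu\le(2R)^{ap'/p}\mu(B_{2R}),\\
\int_M|f_R|^mr^{s-1}\dm&\ge\mu(B_R).
\end{align*}
The powers of $R$ cancel in \eqref{quotient}, leaving
\[
\mathscr{C}(f_R)\le 2^{1+a/p}\,\delta_R^{1/p}\,(1+\delta_R)^{1/p'}\longrightarrow0 .
\]

Finally, fix $R$ and mollify $f_R$ in finitely many charts. This gives smooth functions $u_j$, supported in one compact set, such that $u_j\to f_R$ and $\dd u_j\to\dd f_R$ boundedly and almost everywhere. By dominated convergence, $\Lambda(p,m,s)\le\lim_j\mathscr{C}(u_j)=\mathscr{C}(f_R)$.
\end{proof}

\section{Berwald's metric space}\label{secB}

\subsection{Geometry in the radial direction}
Formula \eqref{berwald} defines a Finsler metric on $\Bn$ whose flag curvature vanishes identically (Berwald \cite{Be}; see also Shen \cite{Sh}). For $x\ne\mathbf 0$ we write $t:=|x|$ and $e:=x/|x|$. We also set $\omega_n:=\Leb(\Bn)$.

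\begin{lemma}\label{radial}
The space $(\Bn,\B)$ is forward complete, and for $x\ne\mathbf 0$,
\begin{equation}\label{rad}
\B(x,\pm e)=\frac1{(1\mp t)^2},\qquad \B^*(x,\pm\dd t)=(1\mp t)^2,\qquad r(x)=\frac{t}{1-t}.
\end{equation}
\end{lemma}

\begin{proof}
For $y\ne0$ let $u:=\dd t(y)=\langle e,y\rangle$ and $\rho:=\sqrt{(1-t^2)|y|^2+t^2u^2}$. Then $\rho\ge|u|$, and
\[
(1-t^2)^2\,\B(x,y)=\frac{(\rho+tu)^2}{\rho}=(1+t^2)|u|+2tu+\frac{(\rho-|u|)(\rho-t^2|u|)}{\rho}.
\]
The last term is nonnegative and vanishes for $y=\pm e$. Hence $\B(x,y)\ge|u|/(1\mp t)^2$ when $\pm u\ge0$, with equality for $y=\pm e$. This proves the first two formulas.

In particular, $h:=t/(1-t)$ satisfies $\dd h(y)\le\B(x,y)$, with equality for $y=e$. So every path from $\mathbf 0$ to $x$ has length at least $h(x)$, and the straight segment has length $h(x)$. Thus $r=h$. The sets $\{r\le R\}=\{t\le R/(1+R)\}$ are compact, which gives forward completeness.
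\end{proof}

\subsection{Analytic consequences}

\begin{proof}[Proof of Theorem \ref{main}]
The space is simply connected, flat and forward complete, so it is a flat Cartan--Hadamard manifold.

\smallskip
\textbf{(i)} By compactness of the unit sphere, a Minkowski norm $\phi$ satisfies $\phi(v)\le\lambda\phi(-v)$ for some constant $\lambda$ and all $v$. An isometric embedding would therefore give $\B(x,e)\le\lambda\B(x,-e)$. By \eqref{rad} this reads $(1+t)^2\le\lambda(1-t)^2$, which is false for $t$ near $1$.

\smallskip
\textbf{(ii)} We use a power of $1-|x|$, as is done for Funk metrics in \cite{FKV,KR,LZ}. Choose $\chi_j\in C_0^\infty((0,1))$ with $0\le\chi_j\le1$ and $\chi_j\to1$ pointwise, and set
\[
w(x):=-\int_{|x|}^1(1-z)^{-1/p}\,\dd z,\qquad w_j(x):=-\int_{|x|}^1\chi_j(z)(1-z)^{-1/p}\,\dd z .
\]
Each $w_j$ is constant near $\mathbf 0$ and vanishes near $\partial\Bn$, so $w_j\in C_0^\infty(\Bn)$. Since $p>1$, we have $w_j\to w$ uniformly. By \eqref{rad},
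\[
\B^*(\dd w-\dd w_j)=(1-\chi_j(t))(1-t)^{2-1/p},\qquad \B^{*p}(-\dd w)=\frac{(1+t)^{2p}}{1-t}.
\]
The first function is at most $1$ and tends to $0$ almost everywhere, so $\|w-w_j\|_{1,p}\to0$. The second is not integrable near $\partial\Bn$, so $\|-w-u\|_{1,p}=\infty$ for every $u\in C_0^\infty(\Bn)$. Thus $W_0^{1,p}(\Bn,\B,\Leb)$ contains $w$ but not $-w$.

\smallskip
\textbf{(iii) and (iv)} These say that $\Lambda(p,p,s)=0$ for $1-p\le s\le1$. For such $s$ we have $\Leb(A_R)\le\omega_n=O(R^{1-s})$, and Lemma \ref{key} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
\textbf{(i)} By \eqref{rad} and Bernoulli's inequality,
\[
\Leb(A_R)\le\Leb(\{r\ge R\})=\omega_n\Big[1-\Big(1-\frac1{1+R}\Big)^n\Big]\le\frac{n\omega_n}{1+R}.
\]
This is $O(R^{1-s})$ for $s\le2$, and Lemma \ref{key} applies.

\smallskip
\textbf{(ii)} Let $X:=(1-t)^2e$. By \eqref{rad}, $\B(x,\pm X)\le1$, so $|\dd f(X)|\le\B^*(\dd f)$. For $s>2$ the field $r^sX=t^s(1-t)^{2-s}e$ is of class $C^1$ on $\Bn$, and its Euclidean divergence is
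\[
\dii(r^sX)=t^{1-n}\frac{\dd}{\dd t}\big[t^{n+s-1}(1-t)^{2-s}\big]=\big[s-2+(n+1)(1-t)\big]r^{s-1}.
\]
For $f\in C_0^\infty(\Bn)\setminus\{0\}$, integration by parts now gives
\[
(s-2)\int_{\Bn}|f|^mr^{s-1}\,\dd x<\int_{\Bn}|f|^m\dii(r^sX)\,\dd x\le m\int_{\Bn}\B^*(\dd f)\,|f|^{m-1}r^s\,\dd x .
\]
By H\"older's inequality, the last integral is at most the numerator of $\mathscr{C}(f)$.
\end{proof}

\begin{remark}
Li--Xu \cite{LX} also split the weight in the numerator of \eqref{quotient}, placing $r^{bps}$ in the first integral and $r^{(1-b)p's}$ in the second. The proof of Lemma \ref{key} applies unchanged with $a:=s+p-1-bps$, provided that $a\ge0$ and the weights are locally integrable. At $s=2$, the requirement $a\ge0$ is exactly their condition $b\le(p+1)/(2p)$.
\end{remark}

\section{Funk metric spaces}\label{secF}

Let $\phi$ be a Minkowski norm on $\mathbb{R}^n$ and let $\Omega:=\{\phi<1\}$. The Funk metric $\mathsf F$ of $\Omega$ is determined by
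\[
z:=x+\frac{y}{\mathsf F(x,y)}\in\partial\Omega\qquad(x\in\Omega,\ y\ne0).
\]

\begin{proof}[Proof of Theorem \ref{funk}]
We first recover the classical formula for $r$. For $x\ne\mathbf 0$, the convexity and homogeneity of $\phi$ give
\[
\phi(x)+\frac{\dd\phi_x(y)}{\mathsf F(x,y)}=\dd\phi_x(z)\le\phi(z)=1,
\]
with equality for $y=x$. So $h:=-\ln(1-\phi)$ satisfies $\dd h(y)\le\mathsf F(x,y)$, with equality for $y=x$. As in Lemma \ref{radial}, it follows that $r=h$ and that $(\Omega,\mathsf F)$ is forward complete. Consequently,
\[
\Leb(A_R)\le\Leb(\{r\ge R\})=\big[1-(1-e^{-R})^n\big]\Leb(\Omega)\le ne^{-R}\Leb(\Omega).
\]
This is $O(R^{1-s})$ for every $s$, and Lemma \ref{key} applies.
\end{proof}

\section{Lower bounds on the $S$-curvature}\label{secS}

Write $\dd\m=\sigma\,\dd x$ in a chart and let $g_{ij}:=\frac12[F^2]_{y^iy^j}$. The distortion $\tau:=\ln\big(\sqrt{\det g_{ij}}/\sigma\big)$ is a smooth function on $TM\setminus\{0\}$, and the $S$-curvature is its derivative along geodesics: $\mathbf S(\dot\gamma(t))=\frac{\dd}{\dd t}\tau(\dot\gamma(t))$. Bounds on $\mathbf{Ric}$ refer to unit vectors.

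Let $S_oM$ be the unit sphere of $F(o,\cdot)$, with its Riemannian measure $\nu_o$. For $y\in S_oM$, let $\gamma_y$ be the geodesic with initial velocity $y$ and let $i_y$ be its cut value. For $0<r<i_y$, the distance function is smooth at $\gamma_y(r)$, with gradient $\dot\gamma_y(r)$. The polar coordinates $(r,y)\mapsto\gamma_y(r)$, $0<r<i_y$, cover $M$ up to a null set, and in them we write $\dd\m=\hat\sigma_o(r,y)\,\dd r\,\dd\nu_o(y)$.

\begin{theorem}[Zhao--Shen \cite{ZS}]\label{bishop}
If $(M,F,\m)$ is forward complete and $\mathbf{Ric}\ge-(n-1)k^2$ with $k\ge0$, then
\[
\hat\sigma_o(r,y)\le e^{-\tau(\dot\gamma_y(r))}\,\mathfrak s(r)^{n-1}\qquad(y\in S_oM,\ 0<r<i_y),
\]
where $\mathfrak s(r):=k^{-1}\sinh(kr)$ if $k>0$, and $\mathfrak s(r):=r$ if $k=0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{general}]
\textbf{(i)} We may assume $R_0>0$. The functions $\tau$ and $\mathbf S$ are bounded on the compact set of unit vectors over $\{r\le R_0\}$. Integrating \eqref{Sbound} along $\gamma_y$ therefore gives
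\[
\tau(\dot\gamma_y(r))\ge(n-1)kr+C\ln(1+r)-c_1\qquad(0<r<i_y),
\]
with $c_1$ independent of $r$ and $y$. Now $e^{-kr}\mathfrak s(r)$ is at most $1/(2k)$ if $k>0$, and at most $1+r$ if $k=0$. In both cases Theorem \ref{bishop} yields $\hat\sigma_o(r,y)\le c_2(1+r)^{-\kappa}$, whence
\[
\m(A_R)\le c_2\,\nu_o(S_oM)\int_R^{2R}(1+r)^{-\kappa}\,\dd r=O(R^{1-\kappa}).
\]
So Lemma \ref{key} applies for every $s\le\kappa$. The Hardy inequality and the uncertainty principle have $s\le1$, so they are covered when $\kappa\ge1$.

\smallskip
\textbf{(ii)} For every $C$, the bound \eqref{Sbound} holds once $R_0$ is large enough. Choose $C$ so that $\kappa\ge s$ and apply (i).
\end{proof}

\begin{remark}
The endpoint $s=\kappa$ is needed even for the original statement. The case $k=0$, $C=n$, $s=1$ of the uncertainty principle is included in \cite[Theorem 1.4(ii)]{LZ}, whereas \cite[Lemma 5.1]{LZ}, from which it is deduced there, requires $s<C-n+1$. The proof above covers this case.
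\end{remark}

\end{document}
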